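\documentclass[12pt, leqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath, amssymb, tikz}
\usepackage[hmargin=3cm,vmargin=3.5cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{rmk}[theorem]{Remark}

\newcommand{\brak}[1]{\left\langle #1\right\rangle}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\prism}{
\coordinate[label=above:$a_1$] (a1) at (0,1);
\coordinate[label=below:$a_2$] (a2) at (-0.5,-0.9);
\coordinate[label=left:$a_3$] (a3) at (0.6,-0.2);
\coordinate[label=above:$b_1$] (b1) at (4.4,1);
\coordinate[label=below:$b_2$] (b2) at (3.9,-0.9);
\coordinate[label=right:$b_3$] (b3) at (5,-0.2);
\draw (a1)--(a2)--(a3)--cycle;
\draw (b1)--(b2)--(b3)--cycle;
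\draw (a1) to[bend left=20] (b1);
\draw (a2) to[bend right=20] (b2);
\draw (a3) to[bend right=15] (b3);}

\title{Kronheimer--Mrowka evaluation and Lagrange interpolation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the Khovanov--Robert theorem that the Kronheimer--Mrowka evaluation of foams is well-defined and is computed by a sum over colorings.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper uses Lagrange interpolation to compare two evaluations of closed unoriented foams. The first is an algorithm with values in the two-element field $\kk$, proposed by Kronheimer and Mrowka~\cite[Section 8.3]{KM19} as part of their approach to the four-color theorem. The algorithm involves choices, and they conjectured that its output $J^\flat(F)$ does not depend on them. The second is a sum $\brak{F}$ of rational functions, one for each coloring of $F$, which Khovanov and Robert~\cite{KR21} adapted from the Robert--Wagner formula~\cite{RW20}.

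Khovanov and Robert showed that $\brak{F}$ is a symmetric polynomial and that, for $F$ embedded in $\R^3$, every run of the algorithm returns its constant term~\cite[Theorems 2.17 and 2.35]{KR21}. This settles the conjecture for foams in $\R^3$. They obtain polynomiality by grouping colorings into Kempe classes and cancelling denominators, as is done in~\cite{RW20} and in the recent lectures~\cite{KS25}. For the comparison they prove a neck-cutting relation for $\brak{F}$ and induct on the number of seam circles. An arbitrary cut need not be possible in $\R^3$, so the induction locates a disk facet by a degree count, and foams made entirely of annuli require separate parity arguments. We are not aware of another proof of the comparison.

Here one identity replaces all of these steps. Once the seam vertices are cancelled, we attach to $F$ a polynomial $\Phi_F$ with a variable $x_f$ for each facet and a Vandermonde factor for each seam circle. We reduce $\Phi_F$ modulo the generic cubic in each variable and take the coefficient of $\prod_f x_f^2$. Computing this coefficient by interpolation at the roots of the cubic gives $\brak{F}$, term by term. Computing it by expanding the product, with the cubic specialized to $x^3$, is the Kronheimer--Mrowka algorithm.

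The algebra involved is familiar. Reading off colorings from a coefficient of a product of differences is the method of Alon and Tarsi~\cite{AT92}, and Lemma~\ref{lem:lagrange} is a version of the coefficient formula of Schauz, Laso\'n, and Karasev--Petrov~\cite{Sch08, Las10, KP12}. The same coefficient is, up to sign, the trace of the Frobenius algebra behind $sl(3)$ link homology~\cite{Kho04, MV07}, and coloring by the roots of the cubic goes back to Gornik~\cite{Gor04} and Mackaay--Vaz~\cite{MV07}. For a surface without seams, Proposition~\ref{prop:key} is Vafa's residue formula~\cite{Vaf91}, see also~\cite{IK21}. Khovanov and Rozansky~\cite{KR07} extended that formula to oriented foams using matrix factorizations. Our contribution is the observation that these ideas identify the two unoriented evaluations directly.

Section~\ref{sec:prefoams} contains the definitions and two local facts about seam vertices. These facts are Propositions 2.3 and 2.26 of~\cite{KR21}; we prove both, the first by a shorter argument. The two theorems are proved in Sections~\ref{sec:poly} and~\ref{sec:KM}. The embedding in $\R^3$ serves only to make bicolored surfaces orientable, so the main result, Theorem~\ref{thm:main}, holds for all admissible pre-foams. Section~\ref{sec:nonor}, which is not needed for these proofs, shows that changing two values in the algorithm makes it well-defined on every pre-foam.

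Beyond elementary topology of polyhedra, we use two classical results: a closed surface embedded in $\R^3$ is orientable, and a finite regular bipartite multigraph of positive degree has a perfect matching (K\H{o}nig's theorem, see~\cite[Section 2.1]{Die00}).

\section{Pre-foams and seam vertices}
\label{sec:prefoams}

\subsection{Colorings and evaluation}\

We follow the conventions of~\cite{KR21}, except that our colorings are called pre-admissible colorings there.

\begin{defn}
A \emph{pre-foam} $F$ is a compact two-dimensional polyhedron which near each point is the cone over a circle, over a theta graph, or over the complete graph $K_4$. A \emph{foam} is a pre-foam with a piecewise linear embedding in $\R^3$.
\end{defn}

Points of the last two kinds form a four-valent graph $s(F)$, which may have loops, multiple edges and vertexless circles. Its vertices are the \emph{seam vertices}, and its edges and circles are the \emph{seams}. The components of $F\setminus s(F)$ are the \emph{facets}. Each facet $f$ carries some number $d(f)\ge 0$ of dots, free to move within it. Three sheets meet along a seam, and they need not lie in distinct facets. At a seam vertex there are four half-edges, and each pair of them bounds exactly one sheet, called a \emph{corner}.

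A \emph{coloring} $c$ gives each facet a color in $\{1,2,3\}$ so that the three sheets along every seam have distinct colors. For $i\ne j$, let $F_{ij}(c)$ be the union of $s(F)$ and the facets colored $i$ or $j$. In a proper edge $3$-coloring of $K_4$, any two colors form a $4$-cycle. Hence, near a seam vertex, $F_{ij}(c)$ is a disk cut by the four half-edges into corners colored $i,j,i,j$. It follows that $F_{ij}(c)$ is a closed surface, called a \emph{bicolored surface}.

\begin{defn}
A pre-foam is \emph{admissible} if all bicolored surfaces of all its colorings are orientable.
\end{defn}

Every foam is admissible, since its bicolored surfaces lie in $\R^3$. The \emph{evaluation} of an admissible pre-foam is the sum over its colorings
\begin{equation}\label{eq:eval}
\brak{F}=\sum_{c}\ \frac{\prod_f X_{c(f)}^{d(f)}}{\prod_{i<j}(X_i+X_j)^{\chi(F_{ij}(c))/2}}\ \in\ \kk(X_1,X_2,X_3).
\end{equation}
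A cell of $s(F)$ lies in all three bicolored surfaces and any other cell of $F$ lies in two. So, with $\deg X_i=2$, each summand is homogeneous of degree
\[
\deg(F)=2\sum_f d(f)-2\chi(F)-\chi(s(F)).
\]

\subsection{Cancelling seam vertices}\

\begin{lemma}\label{lem:bipartite}
If an admissible pre-foam $F$ has a coloring, then $s(F)$ is bipartite.
\end{lemma}

\begin{proof}
Fix a coloring $c$. For each pair $i<j$, orient $F_{ij}(c)$ and draw an arrow on every seam so that, in this surface, color $i$ is on its left. Every edge of $s(F)$ now has three arrows. Call a half-edge even or odd according to the number of its arrows that point away from its vertex. The two halves of an edge have opposite parities, since the two numbers add up to $3$.

Going around a vertex in one bicolored surface, the arrows of that surface point alternately in and out. Take two half-edges at the vertex, and let $k$ be the color of the corner they bound. They are consecutive in the two surfaces that contain color $k$, and opposite in the third. So their arrows disagree exactly twice, and they have the same parity. Thus each vertex has a parity, and every edge joins an even vertex to an odd one.
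\end{proof}

Let $e$ be a seam joining distinct vertices $v$ and $w$, and let $N$ be a regular neighborhood of $e$ containing no dots. It is attached to the rest of $F$ along a prism graph, made of two triangles $a_1a_2a_3$, $b_1b_2b_3$ and three rungs $a_rb_r$. The sheets of $N$ are three quadrilaterals $va_rb_rw$ and six triangles $va_ra_s$, $wb_rb_s$.

Let $N'=W\times[0,1]$, where the graph $W$ is a triangle with a leg at each vertex. The sheets of $N'$ are three \emph{walls}, which form a tube, and three \emph{fins}. Its boundary is the same prism graph: a wall joins $a_ra_s$ to $b_rb_s$, and a fin borders a rung, see Figure~\ref{fig:cancel}. To \emph{cancel $v$ and $w$ along $e$} is to replace $N$ by $N'$.

\begin{figure}[ht]
\centering
\begin{tikzpicture}
\begin{scope}
\prism
\coordinate[label=above:$v$] (v) at (1.6,0.15);
\coordinate[label=above:$w$] (w) at (2.9,0.15);
\draw[very thick] (v)--(w);
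\foreach \r in {1,2,3}{\draw[very thick] (a\r)--(v) (w)--(b\r);}
\end{scope}
\begin{scope}[xshift=7.3cm]
\prism
\foreach \r in {1,2,3}{\draw[very thick] (a\r)--(b\r);}
\end{scope}
\end{tikzpicture}
\caption{The pieces $N$ (left) and $N'$ (right). Thin lines form the prism graph and thick lines are seams.}
\label{fig:cancel}
\end{figure}

\begin{lemma}\label{lem:cancel}
Let $F'$ be obtained from a pre-foam $F$ by a cancellation. There is a bijection between the colorings of $F$ and $F'$ which preserves the colors of dots and the homeomorphism type of each bicolored surface. In particular, if $F$ is admissible, then so is $F'$, and $\brak{F'}=\brak{F}$.
\end{lemma}

\begin{proof}
In $N$ the three quadrilaterals must have distinct colors, and these determine the colors of the triangles. In $N'$ the three walls must have distinct colors, and these determine the colors of the fins. So each piece has six colorings. They induce the same six colorings of the prism graph: the rungs have distinct colors, and $a_ra_s$, $b_rb_s$ have the color of $a_tb_t$, where $\{r,s,t\}=\{1,2,3\}$. Match the colorings of $F$ and $F'$ that agree outside the two pieces.

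Suppose, after renumbering, that $a_rb_r$ has color $r$. The sheets colored $1$ or $2$ form a disk in $N$ (two quadrilaterals and four triangles around $e$) and a disk in $N'$ (fin, wall, wall, fin in a row). Both disks are bounded by the hexagon $a_1a_3a_2b_2b_3b_1$, so the two surfaces are homeomorphic. The other pairs of colors are symmetric.
\end{proof}

Call a pre-foam \emph{plain} if it has no seam vertices, the monodromy of the three sheets around each seam circle is trivial, and all facets are orientable. A plain pre-foam is thus obtained from compact connected orientable surfaces, one for each facet $f$, by gluing their boundary circles in threes. We write $g(f)$ for the genus of $f$.

\begin{lemma}\label{lem:plain}
If an admissible pre-foam without seam vertices has a coloring, then it is plain.
\end{lemma}

\begin{proof}
Monodromy preserves the colors of the three sheets, so it is trivial. Each facet is an open subset of a bicolored surface, so it is orientable.
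\end{proof}

\section{Evaluations as coefficients}

\subsection{The polynomial of a pre-foam}\label{sec:poly}\

Let $R=\kk[E_1,E_2,E_3]$ be the ring of symmetric polynomials in $X_1,X_2,X_3$, where
\[
p(x)=(x+X_1)(x+X_2)(x+X_3)=x^3+E_1x^2+E_2x+E_3.
\]
The derivative of $p$ satisfies
\[
p'(x)=x^2+E_2,\qquad p'(X_i)=(X_i+X_j)(X_i+X_k)\quad\text{for }\{i,j,k\}=\{1,2,3\}.
\]
Let $\Phi$ be a polynomial over $R$ in variables $x_f$ indexed by a finite set $I$. Since $p$ is monic, $\Phi$ has a unique remainder modulo the polynomials $p(x_f)$ of degree at most two in each variable. Define $\varepsilon(\Phi)\in R$ to be the coefficient of $\prod_f x_f^2$ in this remainder.

\begin{lemma}\label{lem:lagrange}
Write $\Phi(c)$ for the value of $\Phi$ at $x_f=X_{c(f)}$, $f\in I$. Then
\begin{equation}\label{eq:lagrange}
\varepsilon(\Phi)=\sum_{c\colon I\to\{1,2,3\}}\ \frac{\Phi(c)}{\prod_f p'(X_{c(f)})}.
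\end{equation}
\end{lemma}

\begin{proof}
Both sides are $R$-linear, and on a monomial both factor over the variables. So we may assume that there is one variable. The remainder agrees with $\Phi$ at $X_1,X_2,X_3$, so by Lagrange interpolation it is $\sum_i\Phi(X_i)(x+X_j)(x+X_k)/p'(X_i)$. Take the coefficient of $x^2$.
\end{proof}

Let $F$ be plain, and take a variable $x_f$ for each facet. For a seam circle $C$ whose sheets lie in facets $f_1,f_2,f_3$, not necessarily distinct, put
\begin{equation}\label{eq:delta}
\Delta_C=(x_{f_1}+x_{f_2})(x_{f_1}+x_{f_3})(x_{f_2}+x_{f_3})
=\sum_{\{m_1,m_2,m_3\}=\{0,1,2\}}x_{f_1}^{m_1}x_{f_2}^{m_2}x_{f_3}^{m_3}.
\end{equation}
The second equality is the Vandermonde identity in characteristic two. Define
\[
\Phi_F=\prod_f x_f^{d(f)}\,p'(x_f)^{g(f)}\ \prod_C\Delta_C .
\]

\begin{prop}\label{prop:key}
If $F$ is plain and admissible, then $\brak{F}=\varepsilon(\Phi_F)$.
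\end{prop}

\begin{proof}
Apply (\ref{eq:lagrange}) to $\Phi_F$. The factor $\Delta_C(c)$ equals $\prod_{i<j}(X_i+X_j)$ if $c$ gives the sheets along $C$ distinct colors, and vanishes otherwise. So only colorings contribute. If $F$ has $n$ seam circles, a coloring $c$ contributes
\[
\prod_f X_{c(f)}^{d(f)}\ \prod_f p'(X_{c(f)})^{g(f)-1}\ \prod_{i<j}(X_i+X_j)^n.
\]
The exponent of $X_i+X_j$ in this product is $n+\sum_{c(f)\in\{i,j\}}(g(f)-1)$. The facets colored $i$ or $j$ have $2n$ boundary circles in total, two on each seam, and gluing these in pairs gives $F_{ij}(c)$. Therefore
\[
\chi(F_{ij}(c))=-2n+\sum_{c(f)\in\{i,j\}}(2-2g(f)).
\]
The exponent is thus $-\chi(F_{ij}(c))/2$, as in (\ref{eq:eval}).
\end{proof}

\begin{theorem}\label{thm:poly}
For every admissible pre-foam $F$, the evaluation $\brak{F}$ lies in $R$ and is homogeneous of degree $\deg(F)$.
\end{theorem}

\begin{proof}
Homogeneity was noted after (\ref{eq:eval}). If $F$ has no coloring, then $\brak{F}=0$. Otherwise the four-valent graph $s(F)$ is bipartite by Lemma~\ref{lem:bipartite}, so it has a perfect matching. Cancel all vertices along the matching. By Lemmas~\ref{lem:cancel} and~\ref{lem:plain} the result $F'$ is admissible and plain, and $\brak{F}=\brak{F'}=\varepsilon(\Phi_{F'})\in R$.
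\end{proof}

\subsection{The Kronheimer--Mrowka algorithm}\label{sec:KM}\

We recall the rules for $J^\flat(F)\in\kk$, in the form given in~\cite[Section 2.6]{KR21}.
\begin{enumerate}
\item[(i)] If $s(F)$ is not bipartite, return $0$. Otherwise pick a perfect matching of $s(F)$ and cancel the seam vertices along its edges.
\item[(ii)] If some seam circle has nontrivial monodromy, return $0$.
\item[(iii)] Cut out a thin, dotless neighborhood of each seam circle, along three parallel circles. At each cut, cap both sides with disks and sum over the three ways to distribute two dots between the two caps. Every term is now a disjoint union of dotted closed surfaces and dotted \emph{theta pre-foams}, that is, triples of disks with a common boundary.
\item[(iv)] Evaluate each term as the product over its components. A theta pre-foam has value $1$ if its disks carry $0$, $1$ and $2$ dots in some order. A sphere with two dots and a torus without dots have value $1$. All other components, including non-orientable surfaces, have value $0$.
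\end{enumerate}

For admissible $F$, let $\brak{F}_\kk$ be the image of $\brak{F}$ under the homomorphism $R\to\kk$ with $E_1,E_2,E_3\mapsto 0$.

\begin{theorem}\label{thm:main}
Let $F$ be an admissible pre-foam, for instance one that embeds in $\R^3$. Then $J^\flat(F)$ does not depend on the choice in step \textup{(i)}, and $J^\flat(F)=\brak{F}_\kk$.
\end{theorem}

\begin{proof}
If $s(F)$ is not bipartite, the algorithm returns $0$, and $\brak{F}=0$ by Lemma~\ref{lem:bipartite}. Otherwise, whichever matching is chosen, step (i) preserves admissibility and $\brak{F}$ by Lemma~\ref{lem:cancel}. So we may assume that $F$ has no seam vertices. If $F$ is not plain, then $\brak{F}=0$ by Lemma~\ref{lem:plain}. The algorithm also returns $0$, either in step (ii) or because every term in step (iv) contains a non-orientable surface.

Let $F$ be plain. Step (iii) produces a theta pre-foam for each seam circle and a closed surface of genus $g(f)$ for each facet $f$. Record a dot on this surface by a factor $x_f$. If the three cuts near a seam circle $C$ put $m_1,m_2,m_3$ dots on the surfaces, they put $2-m_1$, $2-m_2$, $2-m_3$ dots on the theta pre-foam. Its value is then $1$ exactly when $\{m_1,m_2,m_3\}=\{0,1,2\}$. By (\ref{eq:delta}), the sum of dotted surfaces that remains after all theta pre-foams are evaluated is recorded by $\prod_f x_f^{d(f)}\prod_C\Delta_C$.

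A closed surface of genus $g$ with $m$ dots has value $1$ exactly when $m+2g=2$. Hence the algorithm returns the coefficient of $\prod_f x_f^2$ in
\begin{equation}\label{eq:flat}
\prod_f x_f^{d(f)+2g(f)}\ \prod_C\Delta_C .
\end{equation}

Now set $E_1=E_2=E_3=0$ in the identity $\brak{F}=\varepsilon(\Phi_F)$. Then $p(x)$ becomes $x^3$, its derivative becomes $x^2$, and $\Phi_F$ becomes (\ref{eq:flat}). Reduction modulo the $x_f^3$ does not change the coefficient of $\prod_f x_f^2$. So this coefficient is $\brak{F}_\kk$.
\end{proof}

\begin{rmk}
The proof applies unchanged to any sequence of cancellations that removes all seam vertices, including cancellations along seams created by earlier ones.
\end{rmk}

\subsection{Non-orientable facets}\label{sec:nonor}\

Admissibility cannot be dropped from Theorem~\ref{thm:main}: Khovanov and Robert~\cite[Section 2.6]{KR21} give a pre-foam on which two matchings lead to different outputs. The proof above locates the cause in the rule for non-orientable surfaces. Define $J^\natural$ by steps (i)--(iv), except that a closed connected surface $S$ with $m$ dots, orientable or not, has value $1$ exactly when $m=\chi(S)$. Only two values change, those of the projective plane with one dot and of the dotless Klein bottle. This amounts to treating a crosscap as a square root of a handle, as in the unoriented theories of Turaev and Turner~\cite{TT06}.

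\begin{prop}
For every pre-foam $F$, the value $J^\natural(F)$ is independent of the choice in step \textup{(i)}. If $F$ is admissible, then $J^\natural(F)=J^\flat(F)$.
\end{prop}

\begin{proof}
We may assume that $s(F)$ is bipartite, since otherwise both algorithms return $0$ at once. Every element of $\kk(X_1,X_2,X_3)$ has a unique square root in $\kk(X_1^{1/2},X_2^{1/2},X_3^{1/2})$. In the larger field the sum (\ref{eq:eval}) over all colorings makes sense for any pre-foam; denote it by $[F]$. We claim that $[F]$ lies in the polynomial ring $\widetilde R=\kk[E_1,E_2^{1/2},E_3]$ and that every run of the modified algorithm returns its constant term. Both assertions follow, since $[F]=\brak{F}$ for admissible $F$.

Cancellations preserve $[F]$ by Lemma~\ref{lem:cancel}, so assume that $F$ has no seam vertices. If some monodromy is nontrivial, there are no colorings and both quantities vanish. Otherwise define $g(f)\in\frac12\Z_{\ge0}$ so that the capped-off facet $f$ has Euler characteristic $2-2g(f)$. Define $\Phi_F$ over $\widetilde R$ by reading $p'(x)^{g}$ as $(x+E_2^{1/2})^{2g}$. The proofs of Lemma~\ref{lem:lagrange} and Proposition~\ref{prop:key} apply word for word and give $[F]=\varepsilon(\Phi_F)\in\widetilde R$. The new rule for surfaces is $m+2g=2$ for all $g$. So, as in the proof of Theorem~\ref{thm:main}, the algorithm returns the coefficient of $\prod_f x_f^2$ in (\ref{eq:flat}), which is the constant term of $\varepsilon(\Phi_F)$.
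\end{proof}

\begin{rmk}
Apart from the rule for surfaces, orientability matters only in Lemma~\ref{lem:bipartite}, which justifies returning $0$ in step (i). A division of seam vertices into two types by means of orientations of the three bicolored surfaces also appears in~\cite[Section 3]{BMOT24}.
\end{rmk}

\begin{thebibliography}{BMOT24}

\bibitem[AT92]{AT92}
Noga Alon and Michael Tarsi.
\newblock Colorings and orientations of graphs.
\newblock {\em Combinatorica}, 12(2):125--134, 1992.

\bibitem[BMOT24]{BMOT24}
Kenneth~L. Baker, Allison~H. Moore, Danielle O'Donnol, and Scott Taylor.
\newblock Signature, slicing foams, and crossing changes of {K}lein graphs, 2024.
\newblock arXiv:2405.15044.

\bibitem[Die00]{Die00}
Reinhard Diestel.
\newblock {\em Graph theory}.
\newblock Graduate Texts in Mathematics 173. Springer, second edition, 2000.

\bibitem[Gor04]{Gor04}
Bojan Gornik.
\newblock Note on {K}hovanov link cohomology, 2004.
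\newblock arXiv:math/0402266.

\bibitem[IK21]{IK21}
Mee~Seong Im and Mikhail Khovanov.
\newblock Foams, iterated wreath products, field extensions and {S}ylvester sums, 2021.
\newblock arXiv:2107.07845.

\bibitem[Kho04]{Kho04}
Mikhail Khovanov.
\newblock sl(3) link homology.
\newblock {\em Algebr. Geom. Topol.}, 4:1045--1081, 2004.

\bibitem[KM19]{KM19}
Peter~B. Kronheimer and Tomasz~S. Mrowka.
\newblock Tait colorings, and an instanton homology for webs and foams.
\newblock {\em J. Eur. Math. Soc.}, 21(1):55--119, 2019.

\bibitem[KP12]{KP12}
Roman Karasev and Fedor Petrov.
\newblock Partitions of nonzero elements of a finite field into pairs.
\newblock {\em Israel J. Math.}, 192:143--156, 2012.

\bibitem[KR07]{KR07}
Mikhail Khovanov and Lev Rozansky.
\newblock Topological {L}andau--{G}inzburg models on the world-sheet foam.
\newblock {\em Adv. Theor. Math. Phys.}, 11(2):233--259, 2007.

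\bibitem[KR21]{KR21}
Mikhail Khovanov and Louis-Hadrien Robert.
\newblock Foam evaluation and {K}ronheimer--{M}rowka theories.
\newblock {\em Adv. Math.}, 376:107433, 2021.
\newblock Numbering as in arXiv:1808.09662.

\bibitem[KS25]{KS25}
Mikhail Khovanov and Dmitry Solovyev.
\newblock Lectures on {SL(3)} foams and link homology, 2025.
\newblock arXiv:2507.17119.

\bibitem[Las10]{Las10}
Micha{\l} Laso\'n.
\newblock A generalization of {C}ombinatorial {N}ullstellensatz.
\newblock {\em Electron. J. Combin.}, 17:N32, 2010.

\bibitem[MV07]{MV07}
Marco Mackaay and Pedro Vaz.
\newblock The universal $sl_3$-link homology.
\newblock {\em Algebr. Geom. Topol.}, 7:1135--1169, 2007.

\bibitem[RW20]{RW20}
Louis-Hadrien Robert and Emmanuel Wagner.
\newblock A closed formula for the evaluation of foams.
\newblock {\em Quantum Topol.}, 11(3):411--487, 2020.

\bibitem[Sch08]{Sch08}
Uwe Schauz.
\newblock Algebraically solvable problems: describing polynomials as equivalent to explicit solutions.
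\newblock {\em Electron. J. Combin.}, 15:R10, 2008.

\bibitem[TT06]{TT06}
Vladimir Turaev and Paul Turner.
\newblock Unoriented topological quantum field theory and link homology.
\newblock {\em Algebr. Geom. Topol.}, 6:1069--1093, 2006.

\bibitem[Vaf91]{Vaf91}
Cumrun Vafa.
\newblock Topological {L}andau--{G}inzburg models.
\newblock {\em Modern Phys. Lett. A}, 6(4):337--346, 1991.

\end{thebibliography}

\end{document}
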